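\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{thmR}{Theorem 2R}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Cyclic cosets in abelian varieties]{On the maximal rank property for cyclic cosets in abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the conditions imposed on theta functions by the cosets of a finite cyclic subgroup of a general abelian variety. We prove that every coset imposes the expected number of conditions, once the order of the subgroup and the number of theta functions differ by a constant depending only on the dimension. The constant is found exactly in type $(1,\ldots,1,d)$. An application to basepoint-freeness thresholds is given.
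\end{abstract}
\maketitle

\section{Introduction}

A general polarization of type $(1,\ldots,1,d)$ in dimension $g$ has no base points precisely when $d\geq g+1$, by \cite{DHS}. We extend this statement from points to cosets of cyclic subgroups, and give a version for all polarization types. As a consequence, we determine, up to a factor depending only on $g$, how far $d$ must exceed $m^g$ for the basepoint-freeness threshold to drop below $1/m$.

\subsection{The evaluation morphism}
Let $(A,L)$ be a polarized complex abelian variety of dimension $g$, and write $\chi=h^0(A,L)$. Fix a cyclic subgroup $G\subset A$ of order $r$. We say that $(A,L,G)$ has the {\it maximal rank property} if the evaluation
$$\mathsf{ev}_x:H^0(A,L)\to H^0(L|_{x+G})$$
has rank $\min(\chi,r)$ for {\it every} $x\in A$.

For $r\geq \chi$, this says that no divisor algebraically equivalent to $L$ contains $G$. For $r\leq\chi$, it says that the semihomogeneous bundle $\pi_\star L$ is globally generated, where $\pi:A\to A/G$ is the quotient. The rank is expected to drop in codimension $|\chi-r|+1$, and the inequality
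$$|\chi-r|\geq g$$
is necessary for the maximal rank property; see Lemma \ref{necessary}.

\subsection{Results}
For the simplest polarization types, the necessary condition is also sufficient.

\begin{theorem}\label{t1}
Let $r$ and $d$ be coprime. Let $(A,L)$ be general of type $(1,\ldots,1,d)$, and let $G\subset A$ be any cyclic subgroup of order $r$. Then the maximal rank property holds if and only if
$$|d-r|\geq g.$$
\end{theorem}

For other types, a larger gap may be needed. It can nevertheless be bounded independently of the type and of $r$.

\begin{theorem}\label{t2}
Let $(A,L)$ be general of an arbitrary type, and let $G\subset A$ be any cyclic subgroup of a given order $r$ coprime to $\chi$. Then the maximal rank property holds whenever
$$|\chi-r|\geq 14^{g-1}.$$
\end{theorem}

Exponential growth in $g$ cannot be avoided here, as Remark \ref{parity} shows.

\subsubsection{Basepoint-freeness thresholds}
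To a polarized abelian variety $(X,\ell)$, Jiang and Pareschi \cite{JP} attach a real number $\beta(\ell)$. It is characterized by the following property \cite{C}: for rational $x$, we have $\beta(\ell)<x$ exactly when the $\mathbb Q$-twisted ideal sheaf $I_0\langle x\ell\rangle$ of the origin satisfies $IT_0$. The values $1/m$ are of particular interest, since $\beta(\ell)<1/m$ implies the syzygy property $(N_{m-2})$, again by \cite{C}.

\begin{theorem}\label{t3}
Let $(X,\ell)$ be general of type $(1,\ldots,1,d)$, let $m\geq 2$, and set $h=\gcd(m,d)$. Then
\begin{itemize}
\item[(i)] $\beta(\ell)<1/m$ if $d\geq m^g+14^{g-1}h$;
\item[(ii)] $\beta(\ell)\geq 1/m$ if $d<m^g+gh$.
\end{itemize}
\end{theorem}

In particular, let $d_g(m)$ be the least integer such that the general $\ell$ satisfies $\beta(\ell)<1/m$ for all $d\geq d_g(m)$. Then
\begin{equation}\label{order}
(g-1)\,m<d_g(m)-m^g\leq 14^{g-1}m.
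\end{equation}

\subsection{Comparison}
The case $r=1$ of Theorem \ref{t1} is due to Debarre, Hulek and Spandaw \cite{DHS}, who reduce to an elliptic curve by degeneration. We also reduce to an elliptic curve, but work near products. The closest predecessor of Theorem \ref{t3} is Ito's bound \cite{I}
$$d_g(m)-m^g\leq m^{g-1}+\cdots+m+1.$$
For surfaces this is optimal, and $\beta(\ell)$ was computed by Rojas \cite{R}. In every dimension $g\geq 3$, the estimate \eqref{order} lowers the order in $m$ from $m^{g-1}$ to $m$, and shows that the latter is the true order. Ito's bound remains better for small $m$.

The one-dimensional input is Proposition \ref{p1}. For a single polynomial, it is a statement about Gabor systems with Hermite windows at rational density, a question studied by Lyubarskii and Nes \cite{LN}. To our recollection, Wronskians were applied to that question by Faulhuber and Petersen, and we claim no novelty for this case. The step which makes arbitrary types accessible is Proposition \ref{p2}. It bounds the vanishing of the Wronskian of all theta functions along a line, uniformly in the type.

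Two things are left open. We do not find the best constant in Theorems \ref{t2} and \ref{t3}. Nor do we compute $\beta(\ell)$ itself: the direct analogue of Theorem \ref{t3} for fractions $a/m$ is false, see Remark \ref{fractions}.

\subsection{Variation in moduli}
Let $D=\diag(d_1,\ldots,d_g)$ have positive integer entries, with no divisibility assumed. For $\tau$ in the Siegel space $\mathfrak H_g$, set
$$A_{\tau,D}=\C^g/(\Z^g+\tau D\Z^g).$$
The Hermitian form $(\operatorname{Im}\tau)^{-1}$ is a polarization of type $D$. It is represented by a line bundle $L$ whose space of sections has the basis
$$\theta_b(z)=\sum_{N\in b+D\Z^g}\exp\left(\pi i\,N^t\tau N+2\pi i\,N^tz\right),\qquad b\in \Z^g/D\Z^g.$$
Thus $\chi=d_1\cdots d_g$. Let $G_r$ be the subgroup generated by $e_g/r$, where $e_g$ is the last coordinate vector. All three theorems will be derived from the following statement.

\begin{thmR}
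Assume $\gcd(r,d_g)=1$, and let $s$ be the number of indices $i<g$ with $d_i>1$. If
$$|\chi-r|\geq 14^s(g-s),$$
then $(A_{\tau,D},L,G_r)$ has the maximal rank property for all $\tau$ outside a proper closed analytic subset of $\mathfrak H_g$.
\end{thmR}

\section{Polynomial coefficients over an elliptic curve}

\subsection{Setting}
For an $M$-dimensional space $F$ of meromorphic functions of one variable, we write $\Wr(F)$ for the Wronskian of a basis. It is well defined up to a nonzero scalar. Multiplying $F$ by a function $\varphi$ multiplies $\Wr(F)$ by $\varphi^M$. We let $\Pi_n$ denote the polynomials of degree less than $n$.

\subsubsection{Weights}
Let $a_1<\cdots<a_M$ be the orders at $0$ of the nonzero elements of $F$. The {\it weight} of $F$ is
\begin{equation}\label{wt}
\wt F=\ord_0\Wr(F)=\sum a_i-\binom M2.
\end{equation}
The weight of a tuple of functions is the order at $0$ of its Wronskian; it is infinite when the tuple is dependent. If $F$ is holomorphic at $0$, let $\rk_nF=\#\{i:a_i<n\}$ be the rank of the Taylor truncation $F\to\Pi_n$. Then
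\begin{equation}\label{wtsum}
\wt F=\sum_{n\geq 0}\left(\min(n,M)-\rk_nF\right).
\end{equation}

We will use semicontinuity in the following form. Suppose tuples of entire functions converge locally uniformly to a tuple of weight $w<\infty$. By Hurwitz's theorem, their Wronskians eventually have at most $w$ zeros in a fixed disc around $0$. In particular, their weights are eventually at most $w$.

\subsubsection{Defects}
Let $V$ be an $M$-dimensional space of polynomials, whose nonzero elements have degrees $n_1<\cdots<n_M$. The {\it defect} of $V$ is
\begin{equation}\label{def}
\df V=\deg\Wr(V)=\sum n_i-\binom M2=\sum_{n\geq0}\delta_V(n),
\end{equation}
where
$$\delta_V(n)=\min(n,M)-\dim(V\cap\Pi_n).$$
Consecutive values of $\delta_V$ differ by at most $1$, and $\delta_V(0)=0$. Hence
\begin{equation}\label{square}
\delta_V(M)^2\leq\df V.
\end{equation}
We write $\Omega(M,w)$ for the set of $M$-dimensional spaces of defect at most $w$. It is closed in the Grassmannian of $\Pi_{M+w}$, hence compact. It is preserved by translations of the variable.

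\begin{lemma}\label{split}
Let $V_0,\ldots,V_k$ be finite dimensional spaces of polynomials. Then
$$\wt\Big(\bigoplus_{j=0}^k V_j\,e^{jt}\Big)\leq\sum_{j=0}^k\df V_j.$$
\end{lemma}

\proof
Let $\omega_j$ generate $\Lambda^{M_j}V_j$, where $M_j=\dim V_j$. Up to an exponential factor, the value of the Wronskian at $t$ is a multilinear function of the translates $\exp(t\partial)\,\omega_j$. Grade $\Lambda^{M_j}\C[t]$ by total degree. The derivation $\partial$ lowers the degree by one, and the smallest degree is $\binom{M_j}2$. Thus $\exp(t\partial)\,\omega_j$ has degree at most $\df V_j$ in $t$. The Wronskian is therefore an exponential times a nonzero polynomial of degree at most $\sum\df V_j$.
\qed

\medskip
Rescaling the variable converts a bound on the weight into a bound on the defect.

\begin{lemma}\label{rescale}
Let $F_\nu$ be spanned by $M$-tuples of entire functions, bounded by $Ce^{C|u|^2}$ uniformly in $\nu$, and converging locally uniformly to a tuple of weight at most $w$. Let $\epsilon_\nu>0$ tend to $0$. After passing to a subsequence, there are $V\in\Omega(M,w)$, a basis $P_a$ of $V$, and bases $f_{\nu,a}$ of $F_\nu$, such that
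$$|f_{\nu,a}(\epsilon_\nu u)-P_a(u)|\leq \eta_\nu\,(1+|u|)^{M+w}\,e^{C\epsilon_\nu^2|u|^2}\quad\text{for all }u\in\C,$$
with $\eta_\nu\to0$.
\end{lemma}

\proof
Put $n=M+w$, and let $T$ be the truncation to $\Pi_n$. We norm $F_\nu$ by the coefficients in the given tuple, and $\Pi_n$ by the coefficients of the monomials. By \eqref{wt}, $T$ is injective on the limit space. For $\nu$ large and $f\in F_\nu$, we therefore have
$$\|f\|\leq C'\|Tf\|,\qquad |f(u)-Tf(u)|\leq C'\|f\|\,|u|^ne^{C|u|^2},$$
with $C'$ independent of $\nu$.

Choose $f_{\nu,a}$ so that the polynomials $(Tf_{\nu,a})(\epsilon_\nu u)$ are orthonormal. Along a subsequence, these converge to independent polynomials $P_a$. Moreover $\|f_{\nu,a}\|\leq C'\epsilon_\nu^{1-n}$, and the estimate follows.

Let $V$ be the span of the $P_a$. In any fixed disc, the Wronskians of the rescaled tuples eventually have at most $w$ zeros. So the limit $\Wr(V)$ has at most $w$ zeros in $\C$, that is, $\df V\leq w$.
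\qed

\subsection{Two Wronskians}

\begin{proposition}\label{p1}
Let $d$ and $r$ be coprime, let $0<q<1$ and $x\in\C^\star$, and let $P_1,\ldots,P_M$ be a basis of $V\in\Omega(M,w)$. Consider the $Md\times r$ matrix with entries
$$\sum_{N\equiv i\,(d),\ N\equiv j\,(r)}P_a(N)\,q^{N^2}x^N,$$
the rows being indexed by $(a,i)$ and the columns by $j$. If $|Md-r|>w$, it has maximal rank.
\end{proposition}

\proof
Set $\rho=-2r\log q>0$, and let $\Lambda$ be the lattice generated by $\rho$ and $2\pi\sqrt{-1}/d$. Suppose a nonzero meromorphic function $W$ satisfies
\begin{equation}\label{quasi}
W(t+2\pi\sqrt{-1}/d)=c_1W(t),\qquad W(t-\rho)=c_2\,e^{\mp drt}\,W(t)
\end{equation}
for constants $c_1,c_2\neq0$. By the argument principle, its divisor on $\C/\Lambda$ has degree $\pm r$. We construct such a function from a relation among the columns, and another from a relation among the rows.

\smallskip
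{\it A relation among the columns forces $Md\leq r+w$.} Such a relation is a nonzero $r$-periodic function $c$ on $\Z$. For $i\in\Z/d$, set
$$f_i(t)=\sum_{N\equiv i\,(d)}c(N)\,q^{N^2}x^Ne^{Nt}.$$
These functions are nonzero because $d$ and $r$ are coprime. They involve disjoint sets of exponents, so they span a space $F$ of dimension $d$. Each is an eigenfunction of the translation by $2\pi\sqrt{-1}/d$, and
$$f_i(t-\rho)=q^{-r^2}x^{-r}e^{-rt}f_{i+r}(t).$$
Thus the entire function $\Wr(F)$ satisfies \eqref{quasi} with the upper sign, and $\wt F\leq r$.

The relation says that $P(\partial)f(0)=0$ for all $P\in V$ and $f\in F$. This is impossible if $\deg P=\ord_0f$. Hence the $M$ degrees occurring in $V$ and the $d$ orders occurring in $F$ are distinct nonnegative integers. Their sum is at least $\binom{M+d}2$. By \eqref{wt} and \eqref{def},
$$Md\leq\wt F+\df V\leq r+w.$$

\smallskip
{\it A relation among the rows forces $r\leq Md+w$.} Such a relation consists of polynomials $Q_i\in V$, $i\in\Z/d$, not all zero, for which the sequence
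$$a_N=Q_N(N)\,q^{N^2}x^N$$
sums to zero over each residue class modulo $r$. Set
$$b_N=\sum_{l\geq0}a_{N-lr}=-\sum_{l\geq1}a_{N+lr},\qquad u_N=\frac{b_N}{q^{N^2}x^N},\qquad v_N=\frac{b_{N-r}}{q^{N^2}x^N}.$$
Then
\begin{equation}\label{uv}
u_N-v_N=Q_N(N),\qquad v_N=q^{r^2-2rN}x^{-r}u_{N-r}.
\end{equation}
The two expressions for $b_N$ show that $u_N$ for $N\geq0$, and $v_N$ for $N<0$, are bounded by a polynomial in $|N|$ times $e^{-\rho|N|}$.

Let $N_i$ be the largest negative integer congruent to $i$ modulo $d$. On the strip $|\operatorname{Re}t|<\rho$, define
$$\psi_i(t)=\sum_{\substack{N\geq0\\ N\equiv i\,(d)}}u_Ne^{Nt}+\sum_{\substack{N<0\\N\equiv i\,(d)}}v_Ne^{Nt}+Q_i(\partial)\left(\frac{e^{N_it}}{1-e^{-dt}}\right).$$
Expanding the last term as a geometric series and using \eqref{uv}, we find
$$\psi_i(t)=\begin{cases}\sum_{N\equiv i\,(d)}u_Ne^{Nt}&\text{for }0<\operatorname{Re}t<\rho,\\[2pt] \sum_{N\equiv i\,(d)}v_Ne^{Nt}&\text{for }-\rho<\operatorname{Re}t<0.\end{cases}$$
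The second identity in \eqref{uv} now gives
$$\psi_i(t-\rho)=q^{r^2}x^{-r}e^{rt}\,\psi_{i-r}(t).$$
This equation continues the $\psi_i$ meromorphically to $\C$, with poles only on $\Lambda$.

The principal part of $\psi_i$ at $0$ is $\frac1dQ_i(\partial)(1/t)$, so some $\psi_i$ is nonzero. By the functional equation and coprimality, all of them are. They are eigenfunctions of the translation by $2\pi\sqrt{-1}/d$ with distinct eigenvalues, so they span a space $\Psi$ of dimension $d$. Its Wronskian satisfies \eqref{quasi} with the lower sign, and has no poles outside $\Lambda$. Hence
$$r\leq-\wt\Psi.$$

Suppose $p$ of the $d$ orders occurring in $\Psi$ are negative. These are of the form $-n-1$, for distinct degrees $n$ occurring in $V$. Therefore $p\leq\min(M,d)$, and by \eqref{def} their sum is at least $-w-pM+\binom p2$. The other orders add up to at least $\binom{d-p}2$. From \eqref{wt}, we obtain
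$$r\leq w+pM-\binom p2-\binom{d-p}2+\binom d2=w+Md-(M-p)(d-p)\leq w+Md.$$

The two implications together prove the proposition.
\qed

\section{Weights of theta functions of arbitrary type}

In this section, we bound the weight of the space of theta functions restricted to a line. The bound is obtained by adjoining one elliptic factor at a time. Throughout, $k$ is the degree of the polarization on the new factor, and
$$w^+=\begin{cases}w+1&\text{if }M=k=1,\\ 14w+1&\text{otherwise.}\end{cases}$$
What matters is that $w^+$ does not grow with $M$ or $k$.

\subsection{Exponential polynomials}
We begin with the case when the new factor is degenerate. For $\kappa>0$, $V\in\Omega(M,w)$ and $[\lambda:\mu]\in\mathbb P^1$, let $S_\kappa(V,\lambda,\mu)$ be the space of dimension $Mk$ spanned by
$$P(j+\kappa t)\,e^{jt}\quad(0<j<k),\qquad \lambda P(\kappa t)+\mu P(k+\kappa t)\,e^{kt},$$
for $P\in V$.

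\begin{lemma}\label{exp}
There exists $\kappa>0$ such that $\wt S_\kappa(V,\lambda,\mu)\leq w^+$ for all $V\in\Omega(M,w)$ and all $[\lambda:\mu]$.
\end{lemma}

\proof
Consider arbitrary sequences $\kappa_\nu\to0$, $V_\nu$ and $[\lambda_\nu:\mu_\nu]$. By semicontinuity, it is enough to find a subsequence along which the corresponding spaces converge to a space of weight at most $w^+$. We pass to subsequences freely. In particular, we assume that $\delta=\delta_{V_\nu}$ does not depend on $\nu$.

\smallskip
{\it The limit.} For $0\leq j\leq k$, let $U_j$ be the limit, in the Grassmannian of $\Pi_{M+w}$, of the spaces $\{P(j+\kappa_\nu t):P\in V_\nu\}$. At least $\df U_j$ roots of $\Wr(V_\nu)$ tend to $j$, so
\begin{equation}\label{share}
\sum_{j=0}^k\df U_j\leq w.
\end{equation}
Consider also the injective maps
$$\iota_\nu:\Pi_{M+w}\to\Pi_{M+w}\oplus\Pi_{M+w},\qquad P\mapsto\left(\lambda_\nu P(\kappa_\nu t),\ \mu_\nu P(k+\kappa_\nu t)\right).$$
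Let $\Gamma$ be the limit of $\iota_\nu(V_\nu)$. The spaces under consideration converge to
$$S=\bigoplus_{0<j<k}U_j\,e^{jt}\ \oplus\ \{P+Qe^{kt}:(P,Q)\in\Gamma\}.$$

Assume first $M=k=1$, so that $S$ is spanned by one function $P+Qe^t$. If $P$ or $Q$ is zero, its order is at most $w$ by \eqref{share}. Otherwise $\deg P+\deg Q\leq w$, and the function solves a linear differential equation with constant coefficients of order at most $w+2$. It then vanishes to order at most $w+1$, as required. We turn to the general case.

\smallskip
{\it A flag for comparison.} For $0\leq n\leq M+w$, let $\Gamma_n$ be the limit of $\iota_\nu(\Pi_n)$. These spaces are nested, $\dim\Gamma_n=n$, and $\Gamma\subset\Gamma_{M+w}$. Furthermore,
\begin{equation}\label{meet}
\dim(\Gamma\cap\Gamma_n)\geq\min(n,M)-\delta(n).
\end{equation}
To compute $\Gamma_n$, use the basis $u^a(u-k)^{b}$ of $\Pi_n$, where $a+b=n-1$. Its image under $\iota_\nu$ is
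$$\left(\lambda_\nu\kappa_\nu^a(-k)^b\,(t^a+o(1)),\ \ \mu_\nu k^a\kappa_\nu^b\,(t^b+o(1))\right).$$
When $a$ increases by one, the ratio of the second scalar factor to the first is multiplied in absolute value by $(k/\kappa_\nu)^2$, which tends to infinity. So there is an index $a_0$ such that the ratio tends to $0$ for $a<a_0$ and to $\infty$ for $a>a_0$. Writing $b_0=n-1-a_0$, we conclude that
\begin{equation}\label{flag}
\Gamma_n=(\Pi_{a_0}\oplus\Pi_{b_0})+\C\cdot(c\,t^{a_0},c'\,t^{b_0}),\qquad (c,c')\neq(0,0).
\end{equation}

\smallskip
{\it Projections and intersections.} Let $\Phi$ be one of four operations on subspaces of $\Pi_{M+w}\oplus\Pi_{M+w}$: projection to either summand, or intersection with either summand. Each operation preserves inclusions, and does not increase their codimension. We claim that
\begin{equation}\label{four}
\df\Phi(\Gamma)\leq w.
\end{equation}
By \eqref{flag}, $\Phi(\Gamma_n)=\Pi_{m_n}$, where the integers $m_n$ start at $0$ and increase by steps of at most one. By \eqref{meet}, the space $\Phi(\Gamma\cap\Gamma_n)$ has codimension at most $\delta(n)$ in one of $\Phi(\Gamma)$ and $\Pi_{m_n}$, and it lies in both. Therefore
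$$\delta_{\Phi(\Gamma)}(m_n)\leq\delta(n).$$
The function $\delta_{\Phi(\Gamma)}$ vanishes beyond $m_{M+w}$, and every smaller argument is some $m_n$. Summing proves \eqref{four}.

Let $M+\gamma$ be the sum of the dimensions of the two projections of $\Gamma$. The dimensions of the two intersections then add up to $M-\gamma$. By \eqref{flag}, the projections of $\Gamma_M$ have total dimension at most $M+1$. With \eqref{meet} and \eqref{square}, this gives
\begin{equation}\label{gamma}
\gamma\leq1+2\delta(M)\leq1+2\sqrt w.
\end{equation}

\smallskip
{\it The weight.} In the definition of $S$, replace $\Gamma$ by the direct sum of its two intersections, or of its two projections. We obtain spaces
$$S'\subset S\subset S''$$
of dimensions $e-\gamma$, $e$ and $e+\gamma$, where $e=Mk$. Lemma \ref{split}, together with \eqref{share} and \eqref{four}, shows that $S'$ and $S''$ have weight at most $3w$.

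We compare the terms of \eqref{wtsum}. For $n<e$, the inequality $\rk_nS\geq\rk_nS'$ shows that the $n$-th term for $S$ exceeds that for $S'$ by at most $\max(n-e+\gamma,0)$. For $n\geq e$, the kernel of truncation on $S$ is contained in the kernel on $S''$. So the $n$-th term for $S$ exceeds that for $S''$ by at most $\max(e+\gamma-n,0)$. These corrections add up to $\gamma^2$. Using \eqref{gamma},
$$\wt S\leq6w+(1+2\sqrt w)^2\leq14w+1.$$
\qed

\subsection{One elliptic factor}
Fix $\kappa$ as in Lemma \ref{exp}. For $0<q<1$ and $x\in\C^\star$, let $T_q(V,x)$ be the tuple of $Mk$ functions
$$\sum_{N\equiv j\,(k)}P_a(N+\kappa t)\,q^{N^2}x^Ne^{Nt},\qquad j\in\Z/k,$$
where $P_a$ is a basis of $V$. Its weight does not depend on the basis.

\begin{lemma}\label{ell}
There exists $q$ such that $\wt T_q(V,x)\leq w^+$ for all $V\in\Omega(M,w)$ and all $x\in\C^\star$.
\end{lemma}

\proof
Suppose the bound fails for $(q_\nu,V_\nu,x_\nu)$, with $q_\nu\to0$. Write $|x_\nu|=q_\nu^{-2\xi_\nu}$, so that $|q_\nu^{N^2}x_\nu^N|$ is proportional to $q_\nu^{(N-\xi_\nu)^2}$. Shifting the summation index by an integer translates $V_\nu$ and $\xi_\nu$, permutes the classes $j$, and multiplies all the functions by a common exponential. The weight is unchanged. We may thus assume
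$$\frac{k-1}2\leq\xi_\nu\leq\frac{k+1}2.$$
By compactness, we may also assume that bases of $V_\nu$ converge to a basis of some $V\in\Omega(M,w)$.

For $0<j<k$ and $l\in\Z$, we have
$$(j+lk-\xi_\nu)^2-(j-\xi_\nu)^2\geq l^2k.$$
After division by $q_\nu^{j^2}x_\nu^j$, only the term $N=j$ survives in the limit. In the class $j=0$, one of the integers $0$ and $k$ is within $k/2$ of $\xi_\nu$, while all other multiples of $k$ are at distance at least $k$. After division by $\max(1,|q_\nu^{k^2}x_\nu^k|)$, only the terms $N=0$ and $N=k$ can survive, and at least one does.

A subsequence of the normalized tuples therefore converges locally uniformly to a basis of some $S_\kappa(V,\lambda,\mu)$. This contradicts Lemma \ref{exp} and semicontinuity.
\qed

\subsection{Period matrices near a product}\label{product}
Let $D=\diag(D',k)$ have size $n$. Fix $\tau'\in\mathfrak H_{n-1}$ and $v'\in\C^{n-1}$, and write $q=e^{\pi i\sigma}\in(0,1)$ with $\sigma$ purely imaginary. For small $\epsilon>0$, the matrix
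$$\tau_\epsilon=\begin{pmatrix}\tau'&\epsilon v'\\ \epsilon\,v'^{\,t}&\sigma\end{pmatrix}$$
lies in $\mathfrak H_n$. The theta functions for $(\tau_\epsilon,D)$ are expressed through the theta functions $\theta'_b$ for $(\tau',D')$ by
\begin{equation}\label{expand}
\theta_{(b,j)}(z',y)=\sum_{N\equiv j\,(k)}\theta'_b(z'+N\epsilon v')\,q^{N^2}x^N,\qquad x=e^{2\pi iy}.
\end{equation}

Two elementary facts will be used. First, for $\epsilon$ small, all points of $A_{\tau_\epsilon,D}$ have representatives in a fixed compact subset of $\C^n$. Second, $|\theta'_b(z'+uv')|\leq Ce^{C|u|^2}$ uniformly for $z'$ in a compact set.

\begin{proposition}\label{p2}
Let $D$ have size $n$, with exactly $s$ entries greater than $1$. There exist $\tau\in\mathfrak H_n$ and $v\in\C^n$ such that, for every $z\in\C^n$, the tuple
$$t\mapsto\theta_b(z+tv),\qquad b\in\Z^n/D\Z^n,$$
has weight less than $14^s(n-s+1)$.
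\end{proposition}

\proof
We reorder the entries of $D$ so that those equal to $1$ come first. In size zero, the tuple consists of the constant function $1$, of weight $0$.

Let $D=\diag(D',k)$ and $M=\det D'$. Assume that $(\tau',v')$ gives weight at most $w$ at all points. Choose $\kappa$ and $q$ by Lemmas \ref{exp} and \ref{ell}. We claim that, for $\epsilon$ small, the pair
$$\tau=\tau_\epsilon,\qquad v=\left(\kappa\epsilon v',\ \tfrac1{2\pi i}\right)$$
gives weight at most $w^+$ at all points.

Otherwise, the bound fails for $\epsilon_\nu\to0$ and points $(z'_\nu,y_\nu)$. Translation by a period multiplies all theta functions by the same nowhere vanishing factor, so we may assume that these points converge. Apply Lemma \ref{rescale} to the tuples $u\mapsto\theta'_b(z'_\nu+uv')$. By \eqref{expand}, after a change of basis the restricted theta functions become
$$\sum_{N\equiv j\,(k)}f_{\nu,a}\big(\epsilon_\nu(N+\kappa t)\big)\,q^{N^2}x_\nu^N\,e^{Nt}.$$
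For $\nu$ large, the factor $q^{N^2}$ dominates the growth allowed in Lemma \ref{rescale}. These tuples therefore converge locally uniformly to $T_q(V,x)$, for some $V\in\Omega(M,w)$ and $x\in\C^\star$. This contradicts Lemma \ref{ell}, and proves the claim.

The first $n-s$ steps have $M=k=1$, and produce the bound $w=n-s$. Each of the remaining $s$ steps multiplies $w+1$ by at most $14$.
\qed

\section{The maximal rank property}

We now deduce Theorem 2R, and then Theorems \ref{t1}, \ref{t2} and \ref{t3}.

\subsection{Reformulation}
For $b\in\Z^g/D\Z^g$ and $j\in\Z/r$, set
\begin{equation}\label{matrix}
\Theta_{b,j}(\tau,z)=\sum_{\substack{N\in b+D\Z^g\\ N_g\equiv j\,(r)}}\exp\left(\pi i\,N^t\tau N+2\pi i\,N^tz\right).
\end{equation}
We have
$$\theta_b(z+le_g/r)=\sum_j e^{2\pi ijl/r}\,\Theta_{b,j}(\tau,z).$$
Thus, for the subgroup $G_r$, the rank of $\mathsf{ev}_z$ equals the rank of the $\chi\times r$ matrix $\Theta(\tau,z)$.

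\begin{lemma}\label{necessary}
If $|\chi-r|<g$, then no triple $(A,L,G)$ has the maximal rank property.
\end{lemma}

\proof
The maps $\mathsf{ev}_x$ are the fibers of a morphism
$$H^0(A,L)\otimes\mathcal O_{A/G}\to\pi_\star L.$$
The pullback of $\pi_\star L$ to $A$ is a sum of translates of $L$, so $\pi_\star L$ is ample. By Fulton and Lazarsfeld \cite{FL}, a morphism $E\to F$ of bundles on a projective variety, with $E^\vee\otimes F$ ample, drops rank somewhere as soon as the dimension is at least $|\rk E-\rk F|+1$.
\qed

\subsection{Proof of Theorem 2R}
The locus where the rank drops is closed analytic in the family of the $A_{\tau,D}$, which is proper over $\mathfrak H_g$. Its image is closed analytic. It suffices to exhibit one period matrix outside this image.

Write $D=\diag(D',d_g)$ and $M=\det D'$, so that $\chi=Md_g$. Proposition \ref{p2}, applied to $D'$, yields $(\tau',v')$ for which all weights are at most
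$$w=14^s(g-s)-1<|\chi-r|.$$
Fix any $q\in(0,1)$, and consider the matrices $\tau_\epsilon$ of Section \ref{product}.

Suppose that $\Theta(\tau_{\epsilon_\nu},z_\nu)$ fails to have maximal rank, for some $\epsilon_\nu\to0$. We may assume that the points $z_\nu=(z'_\nu,y_\nu)$ converge. Apply Lemma \ref{rescale} to the tuples $u\mapsto\theta'_b(z'_\nu+uv')$. Expanding as in \eqref{expand}, and making an invertible change of rows, the entries of our matrices become
$$\sum_{N\equiv i\,(d_g),\ N\equiv j\,(r)}f_{\nu,a}(\epsilon_\nu N)\,q^{N^2}x_\nu^N.$$
These converge to the entries of the matrix of Proposition \ref{p1}, for $d=d_g$ and some $V\in\Omega(M,w)$. That matrix has maximal rank, since $|Md_g-r|>w$. Maximal rank is an open condition, so we have reached a contradiction. Hence $\tau_\epsilon$ has the required property for all small $\epsilon>0$.
\qed

\subsection{Proof of Theorems \ref{t1} and \ref{t2}}
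Since $r$ is coprime to $\chi$, the polarization induces a perfect alternating form on $H_1(A,\Z/r)$. The group $\operatorname{Sp}_{2g}(\Z/r)$ is transitive on elements of order $r$. It is generated by transvections, and these lift to isometries of $H_1(A,\Z)$. We can therefore choose a symplectic basis identifying $(A,G)$ with $(A_{\tau,D},G_r)$.

The moduli space of the triples $(A,L,G)$, with $L$ taken up to translation, is thus irreducible. It is finite over the moduli space of polarized abelian varieties of type $D$. The maximal rank property is Zariski open. So if it holds for one triple, it holds for all $G$ on the general $(A,L)$.

Theorem \ref{t1} now follows from Lemma \ref{necessary} and from Theorem 2R with $s=0$. Theorem \ref{t2} follows from Theorem 2R because $14^s(g-s)\leq14^{g-1}$ for $0\leq s\leq g-1$.
\qed

\begin{remark}\label{parity}
Let $g\geq2$, and let $L$ be the square of a symmetric principal polarization, so that $\chi=2^g$. All sections of $L$ are even. Hence a subgroup of odd order $r$ imposes at most $(r+1)/2$ conditions. For $r=2^{g+1}-3$, the maximal rank property fails, while $r-\chi=2^g-3$. The constant in Theorem \ref{t2} must therefore be at least $2^g-2$.
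\end{remark}

\subsection{Proof of Theorem \ref{t3}}
Write $m=hm'$ and $d=hd'$. Let
$$X=A_{\tau,D},\quad D=\diag(1,\ldots,1,d),\qquad Y=A_{m\tau,D_0},\quad D_0=\diag(1,\ldots,1,d').$$
The identity of $\C^g$ induces an isogeny $\phi:Y\to X$. Its kernel consists of the points $\tau Dn$, for
$$n=(n',n_g)\in(\Z/m)^{g-1}\times\Z/m'.$$
The class $\phi^\star\ell/m$ is that of the theta bundle $L_Y$ on $Y$.

Recall that a sheaf is $IT_0$ when all its twists by $\operatorname{Pic}^0$ have vanishing higher cohomology. This condition can be checked after pullback by any isogeny. Thus $\beta(\ell)<1/m$ if and only if $I_{\ker\phi}\otimes L_Y$ is $IT_0$. Equivalently, every coset of $\ker\phi$ imposes independent conditions on $L_Y$.

We evaluate the theta function of $Y$ indexed by $b\in\Z/d'$ at the point $z+\tau Dn$, and complete the square. Up to a nonzero factor depending only on $z$ and $n$, the value is
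$$\sum_{N\in\Z^g,\ N_g\equiv b\,(d')}\exp\left(\frac{\pi i}m\,U^t\tau U+\frac{2\pi i}m\,U^tz\right),\qquad U=mN+Dn.$$
Put $H=\diag(1,\ldots,1,h)$. Writing $N=(N',N_g)$, we have $U=H\widetilde N$ with
$$\widetilde N=(mN'+n',\ m'N_g+d'n_g).$$
Since $m'$ and $d'$ are coprime, $\widetilde N$ runs exactly over the vectors satisfying
$$\widetilde N\in(n',d'n_g)+\widetilde D\Z^g,\qquad \widetilde N_g\equiv m'b\pmod{d'},$$
where $\widetilde D=\diag(m,\ldots,m,m')$.

Up to reindexing and transposition, we have obtained the matrix \eqref{matrix} for the type $\widetilde D$ and for $r=d'$, evaluated at
$$\left(H\tau H/m,\ Hz/m\right).$$
Consequently, $\beta(\ell)<1/m$ if and only if this matrix has rank $\det\widetilde D=m^g/h$ for all $z$. Note that
$$r-\det\widetilde D=\frac{d-m^g}h,$$
and that $\tau\mapsto H\tau H/m$ is an automorphism of $\mathfrak H_g$. Part (i) follows from Theorem 2R. Part (ii) is clear when $d<m^g$, and otherwise follows from Lemma \ref{necessary}.

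Finally, the upper bound in \eqref{order} holds because $h\leq m$. The lower bound is part (ii) for $d=m^g+(g-1)m$.
\qed

\begin{remark}\label{fractions}
The numerator $1$ is essential in Theorem \ref{t3}. A polarization of type $(1,2)$ on an abelian surface has base points, so $\beta(\ell)\geq1$. Hence $\beta(\ell)<a/m$ fails for $a=m-1$, although the analogous gap $2a^2-m^2$ grows quadratically in $m$.
\end{remark}

\begin{thebibliography}{DHS}

\bibitem[C]{C} F. Caucci, {\it The basepoint-freeness threshold and syzygies of abelian varieties}, Algebra Number Theory 14 (2020).

\bibitem[DHS]{DHS} O. Debarre, K. Hulek, J. Spandaw, {\it Very ample linear systems on abelian varieties}, Math. Ann. 300 (1994).

\bibitem[FL]{FL} W. Fulton, R. Lazarsfeld, {\it On the connectedness of degeneracy loci and special divisors}, Acta Math. 146 (1981).

\bibitem[I]{I} A. Ito, {\it Higher syzygies on general polarized abelian varieties of type $(1,\ldots,1,d)$}, Math. Nachr. 296 (2023).

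\bibitem[JP]{JP} Z. Jiang, G. Pareschi, {\it Cohomological rank functions on abelian varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020).

\bibitem[LN]{LN} Y. Lyubarskii, P. G. Nes, {\it Gabor frames with rational density}, Appl. Comput. Harmon. Anal. 34 (2013).

\bibitem[R]{R} A. Rojas, {\it The basepoint-freeness threshold of a complex abelian surface}, Selecta Math. 28 (2022).

\end{thebibliography}

\end{document}
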